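\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Question,sibling=theorem]{question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\RG}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NN}{\mathbb{N}}

\title{Linear Reconfiguration of Independent Transversals\\ above Haxell's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a graph of maximum degree $\Delta$ whose vertices are partitioned into $n$ parts. Its independent transversals form a \emph{reconfiguration graph}, in which a step exchanges a single vertex. Buys, Kang and Ozeki showed that this graph is connected when all parts have size at least $2\Delta+1$. Cames van Batenburg, Haxell, Kang and Wdowinski proved that its diameter is linear in $n$ for parts of size at least $4\Delta$, and asked whether size $2\Delta+1$ is enough. We show that it is: parts of size at least $t>2\Delta$ give diameter at most $\frac{2t}{t-2\Delta}\,n\le(4\Delta+2)n$. For parts of size at least $2\Delta$, we prove that the diameter is $O(\Delta n^3)$ outside the exceptional case of the theorem of Buys, Kang and Ozeki.
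\end{abstract}

\section{Introduction}

In a reconfiguration problem, the solutions of a combinatorial problem are seen as the vertices of a graph, two solutions being adjacent when they differ by a small local change. One first asks whether this graph is connected and then how large its diameter can be. We refer to~\cite{heuvel,nishimura} for surveys. Proofs of connectivity often rely on an induction or on an extremal choice, and the paths that they produce may be exponentially long.

This paper deals with the diameter in the case of independent transversals. Let $G$ be a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, and let $\cV=(V_1,\dots,V_n)$ be a partition of its vertices into \emph{parts}. An \emph{independent transversal} (IT for short) is an independent set with exactly one vertex in each part. Haxell~\cite{haxell95,haxell01} proved that an IT exists if all parts have size at least $2\Delta$, and Szab\'o and Tardos~\cite{szabo} showed that $2\Delta-1$ is not enough. The \emph{reconfiguration graph} $\RG(G,\cV)$ has the ITs as vertices, and two ITs are adjacent if their union is an independent set of size $n+1$. Some authors only require that they differ in one part. This can only shorten distances, so our bounds hold for both definitions.

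Buys, Kang and Ozeki~\cite{bko} proved that $\RG(G,\cV)$ is connected if all parts have size at least $2\Delta+1$, and that this can fail for parts of size $2\Delta$. Wdowinski~\cite{wdo-hall} later gave a topological proof. For parts of size at least $2\Delta+1$, the best known bound on the diameter is due to Hajebi and Haxell~\cite{hajebi}. It is polynomial in $n$ for fixed $\Delta$, with an exponent that grows with $\Delta$.

Linear bounds are known under stronger assumptions. Cambie, Cames van Batenburg and Cranston~\cite{ccc} obtained the bound $2n-1$ for list colorings in which each list exceeds the degree by two. Cames van Batenburg, Haxell, Kang and Wdowinski~\cite{chkw} proved the same bound for general ITs when the parts have size at least $4\Delta$. They also proved it for parts of size $(2+o(1))\Delta$ when the average degree in every part is $o(\Delta)$. They asked whether this bound, or at least a linear one, holds all the way down to the connectivity threshold. We consider the second form of their question.

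\begin{question}[Cames van Batenburg et al.~\cite{chkw}]\label{q:linear}
Is the diameter of $\RG(G,\cV)$ linear in $n$ when all parts have size at least $2\Delta+1$?
\end{question}

We give a positive answer for every $\Delta$. The same method also yields a polynomial bound for parts of size $2\Delta$.

\smallskip
\noindent
\textbf{Above the threshold.} Our main result is the following.

\begin{restatable}{theorem}{linear}\label{thm:linear}
Let $G$ be a graph of maximum degree at most $\Delta$ and let $\cV$ be a partition of $V(G)$ into $n$ parts of size at least $t\ge2\Delta+1$. Then
\[
\diam\RG(G,\cV)\le\frac{2t}{t-2\Delta}\,n\le(4\Delta+2)\,n.
\]
\end{restatable}

The proof does not follow the exchanges made by Haxell's argument, which may be far too numerous. It maintains weights on the vertices which guarantee that \emph{every} IT of weight zero is close to the two ITs that we want to join. Exchanges among vertices of weight zero are then free. When Haxell's argument gets stuck on a set $J$ of parts, we update the weights. This adds $|J|$ steps on each side and lowers the total weight by at least $(t-2\Delta)|J|$.

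The update, and the greedy exchanges that justify it, are adapted from the proof by Aharoni, Berger and Ziv~\cite{abz} that ITs of large weight exist; see also the version of Graf, Harris and Haxell~\cite{ghh}. What we add is to use the weights as bounds on distances, and to serve two transversals with a single weight function.

\smallskip
\noindent
\textbf{At the threshold.} Call $(G,\cV)$ \emph{exceptional} if, for some $k\ge1$, the union of $k$ of the parts induces $k$ disjoint copies of $K_{\Delta,\Delta}$. The full theorem of Buys, Kang and Ozeki~\cite{bko} says that parts of size at least $2\Delta$ give a connected reconfiguration graph unless $(G,\cV)$ is exceptional. The disconnected instances were characterized by Wdowinski~\cite{wdo-tight}. To our knowledge, no polynomial bound on the diameter was known in this range, even for fixed $\Delta$.

\begin{restatable}{theorem}{threshold}\label{thm:threshold}
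Let $G$ be a graph of maximum degree at most $\Delta$ and let $\cV$ be a partition of $V(G)$ into $n$ parts of size at least $2\Delta$. If $(G,\cV)$ is not exceptional, then $\diam\RG(G,\cV)\le(12\Delta+14)\,n^3$.
\end{restatable}

Here an update may leave the total weight unchanged. We show that consecutive updates of this kind can be merged, and that they continue forever only in a rigid configuration. We then get out of this configuration by using an edge that lies in no copy of $K_{\Delta,\Delta}$.

\smallskip

As soon as the parts exceed the threshold by a constant factor, the bound of Theorem~\ref{thm:linear} no longer depends on $\Delta$.

\begin{corollary}
Let $\varepsilon>0$. If all parts have size at least $(2+\varepsilon)\Delta$, then $\diam\RG(G,\cV)\le(2+4/\varepsilon)\,n$.
\end{corollary}

The colorings of a graph $H$ from lists $L$ are the ITs of the graph with one part $\{v\}\times L(v)$ for each vertex $v$, where $(u,c)$ and $(v,c)$ are adjacent when $uv\in E(H)$. This gives the next corollary, in which the degrees of $H$ are arbitrary.

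\begin{corollary}
Let $H$ be an $n$-vertex graph with lists $L(v)$ of size at least $2\Delta+1$. Suppose that, for every vertex $v$, each color of $L(v)$ belongs to the lists of at most $\Delta$ neighbors of $v$. Then any two proper $L$-colorings are joined by at most $(4\Delta+2)n$ single-vertex recolorings.
\end{corollary}

Theorem~\ref{thm:linear} cannot be extended to smaller parts, since the diameter can be infinite for parts of size $2\Delta$. For parts of size $2\Delta-1$, even a single component can have diameter quadratic in $n$~\cite{chkw}. We do not decide whether the factor $4\Delta+2$ can be replaced by an absolute constant. It is also asked in~\cite{chkw} whether every component has linear diameter for parts of size $2\Delta$; Theorem~\ref{thm:threshold} is only a partial result on that question.

\smallskip
\noindent
\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation and recalls Haxell's argument. Theorems~\ref{thm:linear} and~\ref{thm:threshold} are proved in Sections~\ref{sec:above} and~\ref{sec:at}, respectively. The proofs use no external result.

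\section{Preliminaries}\label{sec:prelim}

\noindent
\textit{Basic definitions and notations.}
All graphs are finite and simple, and $\NN=\{0,1,2,\dots\}$. We write $V=V(G)$, and $N(v)$ for the set of neighbors of a vertex $v$. The index of the part containing $v$ is $p(v)$. For $J\subseteq[n]$, we set $V_J=\bigcup_{j\in J}V_j$. The indicator function of a set $U$ is $\one_U$, and $f(U)=\sum_{v\in U}f(v)$ for a function $f$ on the vertices.

\medskip
\noindent
\textit{Transversals.}
A \emph{partial IT} is an independent set with at most one vertex in each part. Let $M$ be an IT and let $v\notin M$ be a vertex with no neighbor in $M$. To \emph{insert} $v$ is to replace the vertex of $M$ in $V_{p(v)}$ by $v$. The replaced vertex is said to be \emph{released}. These operations, which we call \emph{moves}, are exactly the edges of $\RG(G,\cV)$. Distances in this graph are denoted by $\dist$.

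\medskip
\noindent
\textit{Alternating sequences.}
Let $Z\subseteq V$, let $T\subseteq Z$ be a partial IT, and let $D$ be the set of indices of the parts that $T$ misses. Given vertices $x_1,\dots,x_k$ of $Z$, put
\[
Y_i=N(x_i)\cap T,\qquad J_0=D,\qquad J_i=J_{i-1}\cup p(Y_i).
\]
We say that $(x_1,\dots,x_k)$ is an \emph{alternating sequence for $T$ in $Z$} if, for every $i$,
\begin{itemize}
\item $p(x_i)\in J_{i-1}$ and $Y_i\neq\emptyset$, and
\item $x_i$ has no neighbor in $\{x_1,\dots,x_{i-1}\}\cup Y_1\cup\dots\cup Y_{i-1}$.
\end{itemize}
The empty sequence is allowed. We always write $X=\{x_1,\dots,x_k\}$, $Y=Y_1\cup\dots\cup Y_k$ and $J=J_k$. The set $X$ is independent, and the sets $Y_i$ are nonempty and pairwise disjoint. Therefore
\begin{equation}\label{eq:count}
|X|\le|Y|=|J|-|D|,
\end{equation}
and, since $Y=T\cap V_J$,
\begin{equation}\label{eq:leaves}
|N(v)\cap(X\cup Y)|=\one_{V_J}(v)\qquad\text{for every }v\in T.
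\end{equation}

The sequence is \emph{simple} if $|Y_i|=1$ for all $i$. It is \emph{complete} if every vertex of $Z\cap V_J$ has a neighbor in $X\cup Y$. An alternating sequence for another partial IT \emph{extends} it if it begins with $x_1,\dots,x_k$ and has the same sets $Y_1,\dots,Y_k$.

The next lemma is Haxell's argument~\cite{haxell95,haxell01}, in a formulation close to that of~\cite{bko}. We include the proof because Section~\ref{sec:at} needs a prescribed initial sequence. In Section~\ref{sec:above}, this sequence is empty.

\begin{lemma}\label{lem:haxell}
Let $T\subseteq Z$ be a partial IT that misses some part, and let $\sigma$ be a simple alternating sequence for $T$ in $Z$. Then there is a partial IT $T'\subseteq Z$ such that one of the following holds:
\begin{enumerate}
\item[(a)] $T'$ meets all the parts met by $T$, and one more;
\item[(b)] $T'$ meets the same parts as $T$, and has a complete alternating sequence in $Z$ that extends $\sigma$.
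\end{enumerate}
\end{lemma}

\begin{proof}
Let $k$ be the length of $\sigma$. Choose a partial IT $T'\subseteq Z$ meeting the same parts as $T$, together with an alternating sequence $(x_1,\dots,x_m)$ for $T'$ in $Z$ extending $\sigma$, so that the vector $(|Y_1|,\dots,|Y_m|,\infty)$ is lexicographically smallest. If the sequence is complete, then (b) holds. Otherwise, some $x\in Z\cap V_{J_m}$ has no neighbor in $X\cup Y$. It has no neighbor in $T'$ either, since appending it would then give a smaller vector.

Let $i$ be the least index with $p(x)\in J_i$. If $i=0$, then $T'\cup\{x\}$ satisfies (a). Otherwise, the vertex $y$ of $T'$ in the part of $x$ belongs to $Y_i$. Replace $y$ by $x$ in $T'$. This leaves $Y_1,\dots,Y_{i-1}$ unchanged and removes $y$ from $Y_i$.

If $Y_i$ had at least two vertices, then $i>k$ because $\sigma$ is simple. In that case $(x_1,\dots,x_i)$ is an alternating sequence for the new partial IT, it extends $\sigma$, and its vector is smaller than the chosen one. This is impossible, so $Y_i$ was equal to $\{y\}$. Now $x_i\in Z\cap V_{J_{i-1}}$ has no neighbor in the new partial IT, and none among $x_1,\dots,x_{i-1}$. We repeat the exchange with $x_i$ in place of $x$ and with the sequence $(x_1,\dots,x_{i-1})$. The sequence gets shorter each time, so we end in case (a).
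\end{proof}

\section{Above the threshold}\label{sec:above}

\linear*

We prove a more general statement. Theorem~\ref{thm:linear} follows from it by taking $\omega(v)=1/|V_{p(v)}|$ and $\rho=\Delta/t$.

\begin{theorem}\label{thm:weighted}
Let $\rho<1/2$ and let $\omega\colon V\to\mathbb{R}_{\ge0}$ satisfy $\omega(V_j)=1$ for every $j\in[n]$ and $\omega(N(v))\le\rho$ for every $v\in V$. Then any two ITs are at distance at most $2n/(1-2\rho)$.
\end{theorem}

Let $A$ be an IT. A function $f\colon V\to\NN$ is an \emph{$\ell$-certificate for $A$} if, for every IT $M$, there is an IT $M'$ with
\[
\dist(M,M')\le\ell\qquad\text{and}\qquad|M'\setminus A|\le f(M).
\]
In particular, every IT $M$ with $f(M)=0$ is at distance at most $\ell$ from $A$. The function $1-\one_A$ is a $0$-certificate for $A$, and increasing the values of an $\ell$-certificate gives an $\ell$-certificate.

Our first lemma produces new certificates. It lowers the weights in some parts, and compensates by raising them in one neighborhood for each of these parts.

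\begin{lemma}\label{lem:shift}
Let $f$ be an $\ell$-certificate for $A$ and let $U$ be a partial IT with $f(U)=0$. Let $r_1,\dots,r_n\in\NN$, with $r_j=0$ for $j\notin p(U)$. Then the function
\[
f'(v)=\max\Bigl\{0,\ f(v)+\sum_{u\in U\cap N(v)}r_{p(u)}-r_{p(v)}\Bigr\}
\]
vanishes on $U$ and is an $(\ell+|U|)$-certificate for $A$.
\end{lemma}

\begin{proof}
Since $U$ is independent and $f(U)=0$, we have $f'(U)=0$. Let $M$ be an IT. As long as some vertex of $U$ can be inserted, insert it. No vertex of $U$ is ever released, so this stops after at most $|U|$ moves, at an IT $M^*$. Every vertex of $U\setminus M^*$ then has a neighbor in $M^*$, and this neighbor is not in $U$. Moreover, a part meeting $U$ contains a vertex of $M^*\setminus U$ exactly when it contains a vertex of $U\setminus M^*$. As $M^*\setminus U\subseteq M$, we get
\[
f'(M)\ge f'(M^*\setminus U)\ge f(M^*\setminus U)+\sum_{u\in U\setminus M^*}r_{p(u)}\bigl(|N(u)\cap M^*|-1\bigr)\ge f(M^*).
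\]
Finally, $M^*$ is at distance at most $\ell$ from an IT $M'$ with $|M'\setminus A|\le f(M^*)\le f'(M)$.
\end{proof}

From now on, we fix the two ITs $A$ and $B$ that we want to join. A \emph{state} is a triple $(h,P,Q)$, where $P$ and $Q$ are ITs and $h\colon V\to\NN$ vanishes on $P\cap Q$. Let $h_P$ be the function equal to $0$ on $P$ and to $h$ elsewhere, and define $h_Q$ likewise. The state has \emph{cost at most $\ell$} if $h_P$ is an $\ell$-certificate for $A$ and $h_Q$ is an $\ell$-certificate for $B$. In this case
\begin{equation}\label{eq:cost}
\dist(A,P)\le\ell\qquad\text{and}\qquad\dist(B,Q)\le\ell.
\end{equation}
The \emph{initial state} $(1-\one_{A\cap B},A,B)$ has cost $0$. To any state we associate the sets
\[
T=P\cap Q,\qquad R=(P\cup Q)\setminus T,\qquad Z=\{v\in V: h(v)=0\text{ and }N(v)\cap R=\emptyset\}.
\]
Note that $T\subseteq Z$. The parts missed by $T$ are those where $P$ and $Q$ differ. Their set of indices $D$ satisfies $|R|=2|D|$. As in~\cite{bko}, we will try to enlarge $T$ while avoiding the neighbors of $R$.

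We use two operations on states. The first one is free, however many vertices it changes.

\begin{lemma}\label{lem:replace}
Let $(h,P,Q)$ be a state of cost at most $\ell$, and let $T'\subseteq Z$ be a partial IT that meets every part met by $T$. Let $P'$ and $Q'$ be obtained from $P$ and $Q$ by using the vertex of $T'$ in every part met by $T'$. Then $(h,P',Q')$ is a state of cost at most $\ell$, and $P'\cap Q'=T'$.
\end{lemma}

\begin{proof}
The vertices of $P'\setminus T'$ lie in $P\cap R$, so they have no neighbor in $T'$. Hence $P'$ is an IT, and so is $Q'$. Clearly $P'\cap Q'=T'$, and $h$ vanishes on this set. Since $P'\setminus P\subseteq T'$, the function $h_P$ vanishes on $P'$. Thus $h_{P'}\ge h_P$, and in the same way $h_{Q'}\ge h_Q$.
\end{proof}

We refer to this operation as \emph{replacing $T$ by $T'$}. If $T'$ meets the same parts as $T$, then $R$ and $Z$ do not change. The second operation, described in the next lemma, is called a \emph{round}.

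\begin{lemma}\label{lem:round}
Let $(h,P,Q)$ be a state of cost at most $\ell$, and consider a complete alternating sequence for $T$ in $Z$. Put $S=R\cup X\cup Y$ and
\begin{equation}\label{eq:update}
h'(v)=h(v)+|N(v)\cap S|-\one_{V_J}(v).
\end{equation}
Then $|S|\le2|J|$, and $(h',P,Q)$ is a state of cost at most $\ell+|J|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:count}, we have $|S|\le2|D|+|X|+|Y|\le2|J|$.

A vertex $v\in V_J$ with $h(v)=0$ either has a neighbor in $R$, or lies in $Z$ and has a neighbor in $X\cup Y$. Hence $h'\ge0$. No vertex of $T$ has a neighbor in $R$, so $h'$ vanishes on $T$ by~\eqref{eq:leaves}. Thus $(h',P,Q)$ is a state.

Apply Lemma~\ref{lem:shift} to $h_P$, with $U=P\cap V_J$ and $r_j=1$ for $j\in J$. This gives the $(\ell+|J|)$-certificate
\[
f'(v)=\max\bigl\{0,\ h_P(v)+|N(v)\cap U|-\one_{V_J}(v)\bigr\}
\]
for $A$. It vanishes on $P$ because $P$ is independent, and $f'\le h'$ because $U\subseteq S$. So $f'\le h'_P$, and $h'_P$ is an $(\ell+|J|)$-certificate for $A$. The argument for $Q$ and $B$ is the same.
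\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Start from the initial state. While $P\ne Q$, apply Lemma~\ref{lem:haxell} to $T$, $Z$ and the empty sequence, and replace $T$ by $T'$. In case (a), this decreases $|D|$. In case (b), the set $D$ is unchanged, and we perform a round with the complete sequence given by the lemma.

Consider the quantity $\Phi(h)=\sum_{v\in V}\omega(v)h(v)$. It is at most $n$ at the start, it is never negative, and it only changes during rounds. For a round, \eqref{eq:update} gives
\[
\Phi(h')-\Phi(h)=\sum_{s\in S}\omega(N(s))-\omega(V_J)\le\rho|S|-|J|\le-(1-2\rho)|J|.
\]
Hence the sum of $|J|$ over all rounds is at most $n/(1-2\rho)$. Since $J\supseteq D$ is nonempty, there are finitely many rounds, and the procedure ends with $P=Q$. By Lemmas~\ref{lem:replace} and~\ref{lem:round}, the final state has cost at most $n/(1-2\rho)$. By~\eqref{eq:cost},
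\[
\dist(A,B)\le\dist(A,P)+\dist(Q,B)\le\frac{2n}{1-2\rho}.\qedhere
\]
\end{proof}

\section{At the threshold}\label{sec:at}

\threshold*

Throughout this section, $G$ has maximum degree at most $\Delta$ and all parts have size at least $2\Delta$. Lemmas~\ref{lem:shift}, \ref{lem:replace} and~\ref{lem:round} make no assumption on sizes or degrees, so they remain available.

Let $P\ne Q$ be ITs, with $T=P\cap Q$ and $R=(P\cup Q)\setminus T$. The pair $(P,Q)$ is \emph{locked} if $T$ has a simple alternating sequence in $V$ such that the sets $N(s)$, for $s\in S=R\cup X\cup Y$, all have size $\Delta$ and form a partition of $V_J$. This configuration also arises in the proof of Buys, Kang and Ozeki~\cite{bko}, who then proceed by induction on the number of parts. We first show that we quickly reach either a common IT or a locked pair. We then treat locked pairs by explicit moves.

\subsection{Reaching a locked pair}

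\begin{lemma}\label{lem:reach}
Let $A$ and $B$ be ITs. There are ITs $P$ and $Q$ with
\[
\dist(A,P)\le n(|V|+n),\qquad\dist(B,Q)\le n(|V|+n),\qquad|P\cap Q|\ge|A\cap B|,
\]
such that $P=Q$ or $(P,Q)$ is locked.
\end{lemma}

\begin{proof}
In any round,
\[
h'(V)-h(V)=\sum_{s\in S}|N(s)|-|V_J|\le\Delta|S|-2\Delta|J|\le0.
\]
Suppose that $h'(V)=h(V)$. Then all vertices of $S$ have degree $\Delta$ and $|S|=2|J|$, so the sequence is simple. Each $x\in X$ lies in $V_J$ and has exactly one neighbor in $S$, so $h'(x)=0$. The sequence is therefore still an alternating sequence in the set $Z$ of the new state. If moreover $h'=h$, then $(P,Q)$ is locked by~\eqref{eq:update}.

Start from the initial state, with $\sigma$ empty. While $P\ne Q$, apply Lemma~\ref{lem:haxell} to $T$, $Z$ and $\sigma$, and replace $T$ by $T'$. In case (a), reset $\sigma$ to the empty sequence. In case (b), perform a round with the complete sequence $\sigma'$ given by the lemma, and then:
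\begin{itemize}
\item if $h'(V)<h(V)$, reset $\sigma$ to the empty sequence;
\item if $h'=h$, stop, as the pair is locked;
\item otherwise, continue with $\sigma=\sigma'$.
\end{itemize}

A \emph{stage} is a maximal nonempty run of rounds with no reset between them. During a stage, $R$ is fixed and each sequence extends the previous one. In an infinite stage, $S$ and $J$ would eventually be constant. Each round would then add to $h$ the same nonzero function of sum zero, contradicting $h\ge0$. So every stage is finite. Each reset decreases $h(V)+|D|$, which is at most $|V|+n$ at the start and is positive whenever a stage begins. Hence the procedure terminates, and there are at most $|V|+n$ stages. By~\eqref{eq:cost}, it is enough to show that a stage adds at most $n$ to the cost.

Let $(h,P,Q)$ be the state just before the first round of a stage, and suppose that it has cost at most $\ell$. Let $(h^*,P^*,Q^*)$ be the state just after its last round. Denote by $J^1\subseteq\dots\subseteq J^m$ and $S^1\subseteq\dots\subseteq S^m$ the sets used in its rounds. Put $U=P^*\cap V_{J^m}$, and let $r_j$ be the number of indices $i$ with $j\in J^i$. Once an index has entered $J^i$, the vertices chosen in that part do not change during the stage. Thus $U\cap V_{J^i}\subseteq S^i$ for every $i$.

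We claim that $h_P(U)=0$. Let $u\in U$. If $u\in R$, then $u\in P$ and $h_P(u)=0$. Otherwise, consider the first round $i$ with $p(u)\in J^i$. In this round $u$ belongs to both transversals, so its weight is zero. The earlier rounds of the stage did not lower any weight in its part, so $h(u)=0$.

We can therefore apply Lemma~\ref{lem:shift} to $h_P$ and $U$. It gives the $(\ell+n)$-certificate
\[
f'(v)=\max\Bigl\{0,\ h_P(v)+\sum_{i=1}^m\bigl(|N(v)\cap U\cap V_{J^i}|-\one_{V_{J^i}}(v)\bigr)\Bigr\}
\]
for $A$, and $f'\le h^*$ by~\eqref{eq:update}. Now $f'$ vanishes on $U\supseteq P^*\setminus Q^*$, and $h^*$ vanishes on $P^*\cap Q^*$. Hence $f'\le h^*_{P^*}$. The same argument applies to $Q^*$, so $(h^*,P^*,Q^*)$ has cost at most $\ell+n$.
\end{proof}

\subsection{Leaving a locked pair}

In a locked pair, the set $S$ has no neighbor outside $V_J$, so the other parts can be reconfigured independently. We use them to make room for two more vertices of $V_J$. The next lemma does this in few moves. Its case $|W|=1$, $F=\emptyset$ appears in~\cite{bko}, without a bound on the number of moves.

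\begin{lemma}\label{lem:clear}
Let $O\subseteq[n]$ and let $M$ be an IT of $G[V_O]$. Let $W\subseteq V\setminus V_O$ be a nonempty set of vertices, each with at most $\Delta-1$ neighbors in $V_O$. Let $F\subseteq V_O\setminus M$ satisfy $|F|\le|W|$. Then at most $n|V|$ moves in $G[V_O]$ transform $M$ into an IT $M'$ such that $M'\cap F=\emptyset$ and some vertex of $W$ has no neighbor in $M'$.
\end{lemma}

\begin{proof}
Let $H$ be obtained from $G[V_O\cup W]$ by deleting the edges inside $W$. We partition it into the parts $V_j$ with $j\in O$ and one additional part $W$. Vertices of $W$ have degree at most $\Delta-1$ in $H$.

We maintain an $\ell$-certificate $f$ for $M$ in $G[V_O]$, and an IT $T$ of $G[V_O]$ with $f(T)=0$ and $T\cap F=\emptyset$. At the start, $f=1-\one_M$, $\ell=0$ and $T=M$. Apply Lemma~\ref{lem:haxell} in $H$ to $T$, the empty sequence and
\[
Z=W\cup\{v\in V_O\setminus F: f(v)=0\}.
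\]
In case (a), the set $M'=T'\setminus W$ has the required properties and is at distance at most $\ell$ from $M$.

In case (b), every vertex of $W$ has a neighbor in $X\cup Y$. In particular, the sequence is nonempty, and $x_1\in W$. For $v\in V_O$, put
\[
f'(v)=f(v)+|N_H(v)\cap(X\cup Y)|+\one_F(v)-\one_{V_{p(Y)}}(v).
\]
This function is nonnegative because the sequence is complete, and it vanishes on $T'$ by~\eqref{eq:leaves}. It is at least the function given by Lemma~\ref{lem:shift} for $U=Y$ and $r_j=1$ on $p(Y)$. So it is an $(\ell+n)$-certificate for $M$.

The degrees in $H$ of the vertices of $X\cup Y$ add up to at most $2\Delta|Y|-1$, and neighbors in $W$ account for at least $|W|$ of this sum. Therefore
\[
f'(V_O)-f(V_O)\le(2\Delta|Y|-1-|W|)+|F|-2\Delta|Y|\le-1.
\]
We continue with $f'$ and $T'$. Case (b) occurs at most $|V|$ times, so we reach case (a) with $\ell\le n|V|$.
\end{proof}

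\begin{lemma}\label{lem:unlock}
Suppose that $(G,\cV)$ is not exceptional, and let $(P,Q)$ be a locked pair. Then there are ITs $P'$ and $Q'$ with $|P'\cap Q'|>|P\cap Q|$ and $\dist(P,P')+\dist(Q,Q')\le4n|V|+6n$.
\end{lemma}

\begin{proof}
Let $S$ and $J$ be as in the definition of a locked pair, and put $O=[n]\setminus J$. Every $s\in S$ has a unique neighbor $\bar s$ in $S$, its \emph{partner}. The partner of $x_i$ is the vertex of $Y_i$, and the vertices of $P\setminus Q$ are paired with those of $Q\setminus P$. So $S$ induces a matching with $|J|$ edges, each having exactly one end in $P$.

\smallskip
\noindent\emph{Finding two more vertices.}
Suppose that $N(\bar s)$ is complete to $N(s)$ for every $s\in P\cap S$. These sets have size $\Delta$ and partition $V_J$, so $V_J$ induces $|J|$ disjoint copies of $K_{\Delta,\Delta}$, which is excluded. Hence there are $s\in P\cap S$ and $u\in N(\bar s)$ such that $W=N(s)\setminus N(u)$ is nonempty. Put $F=N(u)\cap V_O$. Since $N(s)\subseteq V_J$ and $|N(u)|\le|N(s)|$, we have $|F|\le|N(u)\setminus N(s)|\le|W|$.

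Both $u$ and the vertices of $W$ have a neighbor in $V_J$. We apply Lemma~\ref{lem:clear} twice, starting from $P\cap V_O=Q\cap V_O$. The first application, with the sets $\{u\}$ and $\emptyset$, gives an IT of $G[V_O]$ that avoids $F$. The second, with $W$ and $F$, gives one that contains no neighbor of $u$ and no neighbor of some $w\in W$. As $S$ has no neighbor in $V_O$, these moves can be made in both $P$ and $Q$. This takes at most $4n|V|$ moves in total, and we keep the names $P$ and $Q$ for the resulting ITs. From now on, only $P$ is modified, and only inside $V_J$.

Put $S^-=S\setminus\{s,\bar s\}$ and
\[
(z_0,z_1,z_2,z_3)=(s,u,w,\bar s).
\]
The only neighbor of $u$ in $S$ is $\bar s$, and the only neighbor of $w$ in $S$ is $s$. Moreover $u\ne s$ and $w\ne\bar s$, because $w$ is adjacent to $s$ but not to $u$. It follows that the four vertices $z_i$ are distinct, that they lie outside $S^-$, and that consecutive ones are nonadjacent. None of them has a neighbor in $S^-$ or in $P\cap V_O$.

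\smallskip
\noindent\emph{Cascades.}
Suppose that, inside $V_J$, the current IT consists of $z_{i-1}$ and vertices of $S^-$. The \emph{cascade from $z_i$} first inserts $z_i$. Then, as long as the vertex just released belongs to $S^-$, it inserts the partner of this vertex. By the previous paragraph, these are valid moves.

To describe their effect, let $\varphi(j)$, for $j\in J$, be the index of the part containing the partner of the vertex of $P$ in $V_j$. The map $\varphi$ permutes the set $D$ of indices where $P$ and $Q$ differ, and it maps $J_k\setminus J_{k-1}$ into $J_{k-1}$ for each $k\ge1$. So all its cycles lie in $D$. Let $K$ be the set of those $j\in J$ whose orbit $j,\varphi(j),\varphi^2(j),\dots$ contains $p(s)$. View each pair of partners as an edge between the indices of its two parts. The pairs of $S^-$ with an end in $V_K$ then form a tree on $K$, with edges $j\varphi(j)$ for $j\in K\setminus\{p(s)\}$.

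If $z_i\in V_K$, there is a unique IT $M_i$ of $G[V_K]$ with $z_i\in M_i\subseteq S^-\cup\{z_i\}$. Indeed, every index other than $p(z_i)$ must use the edge of the tree that leads towards $p(z_i)$. In particular, $P\cap V_K=M_0$. Suppose that $z_{i-1}\in V_K$, and that the current IT is equal to $M_{i-1}$ on $V_K$ and to $P$ elsewhere. There are two possibilities.
\begin{enumerate}
\item[(i)] If $z_i\in V_K$, the cascade from $z_i$ follows the path of the tree from $p(z_i)$ to $p(z_{i-1})$, and stops when it releases $z_{i-1}$. It turns $M_{i-1}$ into $M_i$ in at most $n$ moves.
\item[(ii)] If $z_i\notin V_K$, the orbit of $p(z_i)$ avoids $K$. It consists of a path, possibly trivial, leading to a cycle $C\subseteq D$. The cascade from $z_i$ follows this path, goes once around $C$, returns along the path and stops when it releases $z_i$. It takes at most $2n$ moves. In the parts of $C$, it replaces the vertices of $P$ by those of $Q$, and all other parts recover their previous vertex.
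\end{enumerate}

If $z_1,z_2,z_3$ all lie in $V_K$, three cascades of type (i) turn $M_0$ into $M_3$. In this case $\varphi(p(s))=p(\bar s)\in K$, so $p(s)$ lies on a cycle of $\varphi$. Thus $s\notin Q$ and $\bar s\in Q$, and $M_3=Q\cap V_K$ by uniqueness. The new IT agrees with $Q$ on $V_K$, whereas $P$ did not, and it is equal to $P$ elsewhere.

Otherwise, let $i$ be the least index with $z_i\notin V_K$. We perform $i-1\le2$ cascades of type (i), followed by one of type (ii). We then undo the cascades of type (i), which is possible because the vertices that they involve have no neighbor in $S^-\setminus V_K$. The new IT agrees with $Q$ on $V_C$ and with $P$ elsewhere.

In both cases, at most $6n$ further moves increase the number of common vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $A$ and $B$ be ITs. From each part of size more than $2\Delta+1$, delete vertices outside $A\cup B$ until $2\Delta+1$ remain. Moves in the smaller graph are also moves in $G$. The smaller instance is not exceptional, since $k$ parts inducing $k$ copies of $K_{\Delta,\Delta}$ all have size exactly $2\Delta$ and so have not been modified. We may thus assume that $|V|\le(2\Delta+1)n$.

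If $A\ne B$, apply Lemma~\ref{lem:reach}, followed by Lemma~\ref{lem:unlock} if the resulting pair is locked. We obtain two ITs with more common vertices than $A$ and $B$, using at most
\[
2n(|V|+n)+4n|V|+6n\le(12\Delta+14)\,n^2
\]
moves in total. After at most $n$ repetitions, the two ITs are equal.
\end{proof}

\end{document}
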